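\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\sT}{\mathsf T}
\newcommand{\sS}{\mathsf S}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\av}[1]{\langle #1\rangle}
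\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of delocalization for random block Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the block Anderson and Wegner orbital models $H=V+\lambda\Psi$ on the
torus $(\Z/L\Z)^d$, with Gaussian blocks of side $W\ge L^\delta$ and coupling
$W^{-d/2}\ll\lambda\ll1$. Truong, Yang and Yin proved that, up to arbitrarily small
powers, all bulk eigenvectors have localization length at least $(W\lambda)^2\wedge L$
for $d=1$ and $L$ for $d=2$. We give a short, self-contained proof of their theorem,
including its sup-norm bound. The squared norms of the resolvent blocks are treated as
the conductances of a network. One scalar quantity built from the Green's function of
this network satisfies a closed Gronwall inequality along the Brownian flow, and this
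inequality replaces the loop hierarchy. The argument is the same in every dimension
and needs neither translation invariance nor parity symmetry of $\Psi$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Anderson model \cite{And} describes a quantum particle hopping on $\Z^d$ in an
i.i.d.\ potential. When the hopping is weak, its eigenvectors are localized
\cite{FS,AM}. Lower bounds on the localization length are harder to obtain, and much of
the progress has come from models with a large parameter. For one-dimensional random
band matrices of width $W$, the predicted length is $W^2$ \cite{FM}. Yau and Yin
\cite{YY} proved delocalization up to this scale by means of a \emph{loop hierarchy}.
Their result has been extended to general entries \cite{ER} and to higher dimensions
\cite{DYYY2,DYYY3}.

Random block Schr\"odinger operators (RBSOs) go back to Wegner \cite{Weg} and lie
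between these two models. The scalar potential is replaced by independent random
matrices of size $W^d$, and neighboring blocks are coupled with strength $\lambda$.
Peled, Schenker, Shamis and Sodin \cite{PSSS} proved localization for
$\lambda\ll W^{-d/2}$. Truong, Yang and Yin \cite{TYY} treated the other side of this
threshold for $d=1,2$. Their proof follows traces of products of arbitrarily many
resolvents and compares each trace with a deterministic limit. It uses a tree formula
for these limits, a sum-zero property, pointwise propagator bounds, spatial decay of the
resolvent, a six-step induction and, for $d=2$, a cancellation of central limit type.
Yin \cite{Yin} has since determined the one-dimensional localization scale for identity
hopping at all couplings. The lower bound there again relies on the loop hierarchy.

Two recent works are closest in method to the present one. Lai and Yang \cite{LY} prove
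delocalization for two-dimensional band matrices of polylogarithmic width, a regime
that we do not treat. They close the flow at loops of order two by interpolating
between Schatten norms of resolvent blocks, and they propagate spatially decaying bounds
on these loops. A preprint of OpenAI \cite{OAI} on the Anderson model in $d\ge3$ uses
Ward's identity to turn squared resolvent entries into a graph Laplacian. It carries
bounds on the inverse of that Laplacian, along with other controls, through a multiscale
exposure of the potential. Schatten estimates for resolvent blocks and the inverse of
the Ward Laplacian both appear below, and we claim neither idea as new. Our contribution
is a functional for which they give a closed one-sided inequality, so that no spatial
profile has to be followed at all.

\subsection{The model}

Let $L=nW$, $N=L^d$ and $K=W^d$. Divide $(\Z/L\Z)^d$ into cubes of side $W$, indexed by
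$\Lambda=(\Z/n\Z)^d$. Let $P_a$ be the coordinate projection onto the cube
$a\in\Lambda$, and write $a\sim b$ if $a$ and $b$ are distinct nearest neighbors.

\begin{definition}[RBSOs]\label{def:model}
Let $V=\sum_aP_aVP_a$ have independent $K\times K$ GUE blocks, with entries of variance
$K^{-1}$. Let $\Psi$ be Hermitian, with $P_a\Psi P_b=0$ unless $a=b$ or $a\sim b$. Let
$0<\lambda=\mathrm o(1)$ as $L\to\infty$.

(i) In the \emph{block Anderson model}, $H=\lambda\Psi+V$ with $\Psi$ deterministic. We
assume that $\|\lambda\Psi\|=\mathrm o(1)$ and that $\|P_a\Psi P_b\|_{\HS}^2\ge c_0K$
for all $a\sim b$, where $c_0>0$ is a constant.

(ii) In the \emph{Wegner orbital model}, $H=(1+2d\lambda^2)^{-1/2}(\lambda\Psi+V)$. The
diagonal blocks of $\Psi$ vanish. The blocks with $a\sim b$ have i.i.d.\ centered
complex Gaussian entries of variance $K^{-1}$. They are independent of $V$ and, up to
Hermitian symmetry, of each other.
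\end{definition}

These include both models of \cite{TYY}. In case (i), that paper assumes in addition
that $\Psi$ is invariant under block translations, that $\|\lambda\Psi\|$ is
polynomially small, that the blocks obey a matching Hilbert--Schmidt upper bound, and
that a parity symmetry holds if $d=2$.

\subsection{Overview of the main results}

Define the localization length of a unit vector $u$ by
\[
 \ell(u):=\min\Big\{\ell\ge0:\ \max_{x_0}\sum_{|x-x_0|\le\ell}|u(x)|^2\ge\tfrac12\Big\},
\]
where $|\cdot|$ is the graph distance on the torus. (The formula in \cite{TYY} has a
minimum over $x_0$, which can only make $\ell(u)$ larger.) We prove two statements.
\begin{itemize}
\item \textbf{Localization length} (Theorem \ref{thm:main}). All bulk eigenvectors obey
the sup-norm and length bounds of \cite[Theorem 2.1]{TYY}, now for every $d\ge1$. For
$d\ge3$, delocalization of block Anderson operators was proved in \cite{DYYY3}.
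\item \textbf{Resolvent bounds} (Theorem \ref{thm:res}). The imaginary part of the
resolvent is under control as long as the Green's function of a killed random walk on
$\Lambda$ is polynomially smaller than $K$.
\end{itemize}
The paper \cite{TYY} also contains a sharp local law, quantum unique ergodicity and
quantum diffusion. These identify leading terms. We do not reprove them, and our proof
does not use them.

\subsection{New ideas}

Consider the two-loops $\sT_{ab}=K^{-1}\|P_aGP_b\|_{\HS}^2$ of the resolvent $G$. They
are averages of the $T$-variables of \cite{EKYY}. Along the characteristic flow they
satisfy $\partial_t\sT=\sT^2$, up to errors. The difficulty is that the linearization of
this equation amplifies errors in the slowly varying modes. We avoid linearizing.

Let $\sS$ be the symmetric part of $\sT$, and let $\sL$ be the Laplacian of the network
with conductances $\sS_{ab}$. With a suitable mass $\mu_t>0$, we follow
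\[
 \Gamma=\sS+\sS(\sL+\mu)^{-1}\sS .
\]
If $\varrho$ is the diagonal matrix with $\sL+\mu=\varrho-\sS$, then formally
$\Gamma^{-1}=\sS^{-1}-\varrho^{-1}$. So $\Gamma$ would be constant if
$\partial_t\sS=\sS^2$ and $\partial_t\varrho=\varrho^2$ held exactly. Three facts turn
this observation into a proof.

First, $\Gamma$ dominates $\sS$ entrywise, so it controls the blocks of $G$. Second, the
Dirichlet form of $\sL$ is the squared norm of a commutator $[G,h]$, where $h$ is
constant on blocks. Such an $h$ commutes with the block potential. As a result, each
error in the evolution of $\Gamma$ is a small multiple of the largest entry of $\Gamma$.
Third, the antisymmetric part of $\sT$ enters with a favorable sign and can be dropped.
This is why no symmetry of $\Psi$ is needed.

The only other input is a weak law for the block traces of $G$, which follows from
Meyer's inequality for the Gaussian divergence. The lower bound on the hopping is used
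once, at time zero. The dimension enters through one Fourier sum.

\medskip
\noindent\textbf{Organization.} Section \ref{sec:results} states the results. Section
\ref{sec:tools} introduces the flow and the matrix $\Gamma$, and Section
\ref{sec:static} collects the deterministic properties of $\Gamma$. Section
\ref{sec:proof} proves the resolvent bounds from three estimates, which are established
in Sections \ref{sec:aver} and \ref{sec:dyn}.

\medskip
\noindent\textbf{Notation.} We write $x\lesssim y$ if $x\le Cy$ for a constant $C$, and
$x\asymp y$ if also $y\lesssim x$. An event holds \emph{with high probability} if, for
each fixed $D>0$, its probability is at least $1-L^{-D}$ for all $L\ge L_0$. Here $L_0$
depends only on $D$ and the fixed constants. For $N\times N$ matrices, $\|A\|$ is the
operator norm, $\im A=(A-A^*)/(2\ii)$, and
\[
 \av A:=K^{-1}\Tr A,\qquad \|A\|_p:=\av{|A|^p}^{1/p}.
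\]
These Schatten norms satisfy H\"older's inequality, and
$\|A\|^2\le\|A\|_{\HS}^2=K\|A\|_2^2$. For $f,g\in\R^\Lambda$ we put
$(f,g)=\sum_af_ag_a$. In products with $N\times N$ matrices, $f$ stands for
$\sum_af_aP_a$. Thus $\|f\|=\max_a|f_a|$, and $f^2$ is the pointwise square. The lattice
Laplacian $\Delta$ on $\Lambda$ is given by
$(f,-\Delta f)=\sum_a\sum_{j=1}^d(f_{a+\mathbf e_j}-f_a)^2$.

\section{Main results}\label{sec:results}

Let $E_k$ and $u_k$ be the eigenvalues and normalized eigenvectors of $H$, and set
\[
 \eta_*:=\frac{\mathbf 1_{d=1}}{(W\lambda)^2}+\frac1N,\qquad
 \ell_*:=\begin{cases}(W\lambda)^2\wedge L,&d=1,\\ L,&d\ge2.\end{cases}
\]

\begin{theorem}[Localization length]\label{thm:main}
Let $H$ be either model of Definition \ref{def:model}, with $d\ge1$. Fix
$\kappa,\fd,\delta\in(0,1)$, and suppose that $W\ge L^\delta$ and
$\lambda\ge W^{-d/2+\fd}$. For all constants $\tau,D>0$ and all sufficiently large $L$,
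with probability at least $1-L^{-D}$,
\begin{equation}\label{eq:main}
 \max_{k:\,|E_k|\le2-\kappa}\|u_k\|_\infty^2\le W^\tau\eta_*
 \qquad\text{and}\qquad
 \min_{k:\,|E_k|\le2-\kappa}\ell(u_k)\ge\ell_*^{\,1-\tau}.
\end{equation}
\end{theorem}

The theorem follows from a resolvent estimate whose hypothesis involves the random walk
Green's function
\[
 \gamma\equiv\gamma(\eta):=\big[(\eta-\lambda^2\Delta)^{-1}\big]_{00}.
\]

\begin{theorem}[Resolvent bounds]\label{thm:res}
Fix $d\ge1$, $c_0>0$, $\kappa,\delta,\sigma\in(0,1)$ and $\e\in(0,\sigma/10]$. There is
a constant $\fh>0$ for which the following holds. Let $W\ge L^\delta$ and $\lambda>0$.
Let $J$ be a deterministic Hermitian matrix such that $P_aJP_b=0$ unless $a=b$ or
$a\sim b$, and
\begin{equation}\label{eq:J}
 \|J\|\le\fh,\qquad \|P_aJP_b\|_2^2\ge c_0\lambda^2\quad\text{for }a\sim b .
\end{equation}
Let $z=E+\ii\eta$ satisfy $|E|\le2-\kappa$, $0<\eta\le1$ and
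$\gamma(\eta)\le KW^{-\sigma}$. Put $G(z)=(J+V-z)^{-1}$. Then, for each deterministic
unit vector $v\in\C^N$, with high probability,
\begin{equation}\label{eq:res}
 \im v^*G(z)v\le W^\e,\qquad
 \max_{a,b}\|P_aG(z)P_b\|_2^2\le W^\e\gamma(\eta).
\end{equation}
\end{theorem}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
We may assume $\tau<1$. Take $\eta=W^{\tau/2}\eta_*$. Since $\eta_*\le2/W$, we have
$\eta\le1$ for large $L$. Summing over $p\in\frac{2\pi}n\Z^d\cap(-\pi,\pi]^d$ and
separating the term $p=0$ gives
\begin{equation}\label{eq:Fourier}
 \gamma(\eta)=\frac1{n^d}\sum_p\frac1{\eta+2\lambda^2\sum_j(1-\cos p_j)}
 \lesssim\frac1{n^d\eta}+
 \begin{cases}\lambda^{-1}\eta^{-1/2},&d=1,\\ \lambda^{-2}\log L,&d\ge2.\end{cases}
\end{equation}
Hence $\gamma/K\lesssim W^{-\tau/4}+W^{-2\fd}\log L$. So $\gamma\le KW^{-\sigma}$ for
large $L$, with $\sigma=(\tau/5)\wedge\fd$. Take $\e=\sigma/10$.

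In the block Anderson model, $J=\lambda\Psi$ satisfies \eqref{eq:J} for large $L$. In
the Wegner orbital model, with high probability $\|\Psi\|\lesssim1$ and
$\|P_a\Psi P_b\|_2^2\ge1/2$ for all $a\sim b$. These are the standard tail bounds for
the norm of a Gaussian matrix and for a chi-square variable \cite{Ver}. We condition on
such a $\Psi$ and take $J=\lambda\Psi$. The prefactor $(1+2d\lambda^2)^{-1/2}$ tends to
one and does not change the eigenvectors, so it is absorbed by halving $\kappa$. In both
cases we may therefore assume that $H=J+V$.

Apply \eqref{eq:res} to all coordinate vectors, and to all $E$ in an $\eta$-net of
$[-2+\kappa,2-\kappa]$ with $\mathrm O(N)$ points. If $|E_k-E|\le\eta$, the spectral
decomposition gives
\[
 |u_k(x)|^2\le2\eta\im G_{xx}(E+\ii\eta)\le2W^{\tau/2+\e}\eta_*\le W^\tau\eta_* .
\]
This is the first bound in \eqref{eq:main}. For the second, use the first with $\tau/2$
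in place of $\tau$. A ball of radius $\ell$ has at most $(2\ell+1)^d$ sites. Moreover,
$\eta_*\le2\ell_*^{-d}$ and $\ell_*\ge W$. Hence
$2\ell(u_k)+1\ge\ell_*^{\,1-\tau/2}/4$, and the claim follows for large $L$.
\end{proof}

The rest of the paper proves Theorem \ref{thm:res}. We assume throughout that
$\fh\le\frac1{6(2d+1)}$. Implicit constants and the letter $C$ may depend on
$d,c_0,\kappa,\delta$, but not on $\fh,\sigma,\e$. The term $p=0$ in \eqref{eq:Fourier}
shows that $\gamma\le K$ forces $\eta\ge N^{-1}$.

\section{Main tools}\label{sec:tools}

\subsection{Flows}

We use the characteristic flow of \cite{vSW,DY}, with the parameters of \cite{YY}. Let
$m_{sc}$ be the root of $m_{sc}+m_{sc}^{-1}=-z$ in the upper half-plane. For our $z$,
we have $|m_{sc}|<1$ and $\im m_{sc}\gtrsim1$. Set
\[
 t_0:=|m_{sc}|^2,\qquad m:=\frac{m_{sc}}{|m_{sc}|},\qquad
 z_t:=-\frac1m-tm,\qquad \eta_t:=\im z_t=(1-t)\im m .
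\]
Then $z_{t_0}=\sqrt{t_0}\,z$ and $t_0\asymp\im m\asymp1$. In particular,
\begin{equation}\label{eq:scales}
 1-t_0\asymp\eta,\qquad \eta_t\gtrsim N^{-1}\ \ (0\le t\le t_0),\qquad
 \int_0^{t_0}\frac{\dd t}{\eta_t}\lesssim\log N .
\end{equation}

Let $V_t$ be the block diagonal Hermitian Brownian motion for which $V_0=0$ and $V_1$
has the law of $V$. Its It\^o rules are
\begin{equation}\label{eq:Ito}
 \dd V\,A\,\dd V=\sum_c\av{P_cA}P_c\,\dd t,\qquad
 |\av{A\,\dd V}|^2=K^{-2}\sum_c\|P_cAP_c\|_2^2\,\dd t .
\end{equation}
For $0\le t\le t_0$, define
\[
 H_0:=\sqrt{t_0}\,J,\qquad G\equiv G_t:=(H_0+V_t-z_t)^{-1},\qquad
 g_a:=\av{P_aG},\qquad \cD_a:=g_a-m .
\]
Then $G(z)$ has the law of $\sqrt{t_0}\,G_{t_0}$. With $\cD=\sum_a\cD_aP_a$, It\^o's
formula and Ward's identity read
\begin{equation}\label{eq:dG}
 \dd G=G(\cD\,\dd t-\dd V)G,\qquad GG^*=G^*G=\frac{\im G}{\eta_t}.
\end{equation}

\subsection{Two-loops and the Ward Laplacian}

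Define real matrices indexed by $\Lambda$:
\[
 \sT_{ab}:=\av{P_aGP_bG^*}=\|P_aGP_b\|_2^2,\qquad
 \sS:=\tfrac12(\sT+\sT^\top),\qquad \sL:=\diag(\sS\mathbf1)-\sS .
\]
By Ward's identity, $\sT$ has the same row and column sums:
\begin{equation}\label{eq:r}
 \sT\mathbf1=\sT^\top\mathbf1=r,\qquad
 r_a:=\frac{\im g_a}{\eta_t}=\frac1{1-t}+\frac{\im\cD_a}{\eta_t}.
\end{equation}
Since $P_a[G,f]P_b=(f_b-f_a)P_aGP_b$, we have
\begin{equation}\label{eq:form}
 (f,\sL h)=\frac12\sum_{a,b}\sT_{ab}(f_a-f_b)(h_a-h_b),\qquad
 (h,\sL h)=\frac12\|[G,h]\|_2^2 .
\end{equation}

\subsection{Propagators}

We add a deterministic mass to $\sL$:
\begin{equation}\label{eq:mu}
 \mu\equiv\mu_t:=\frac{1-t_0}{(1-t)^2},\qquad\text{so that}\qquad
 \mu\le\frac1{1-t},\quad \dot\mu=\frac{2\mu}{1-t},\quad\int_0^{t_0}\mu\,\dd t\le1 .
\end{equation}

\begin{definition}\label{def:Gamma}
Let $\varrho:=\diag(r)+\mu$, and define
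\[
 \sR:=(\sL+\mu)^{-1}=(\varrho-\sS)^{-1},\qquad \Gamma:=\sS+\sS\sR\sS .
\]
Let $\cP$ be the set of indicator functions of subsets of $\Lambda$ with one or two
elements. For $e\in\cP$ write $\Gamma(e):=(e,\Gamma e)$, and put
\[
 \Gamma_*:=\max_{e\in\cP}\Gamma(e),\qquad \beta:=\Gamma_*/K .
\]
\end{definition}

All these quantities are continuous in $t$. As an $N\times N$ matrix, each $e\in\cP$ is
an orthogonal projection.

\section{Properties of the propagator}\label{sec:static}

The row sums of $\varrho^{-1}\sS$ are less than one, so
$\sR=\sum_{k\ge0}(\varrho^{-1}\sS)^k\varrho^{-1}$ has nonnegative entries. Therefore
$0\le\sS_{ab}\le\Gamma_{ab}\le\Gamma_*$ for all $a,b$. From
$\varrho\sR=1+\sS\sR$ we also get
\begin{equation}\label{eq:RGamma}
 \varrho\sR\sS=\Gamma,\qquad \varrho\sR\varrho=\varrho+\Gamma .
\end{equation}
To a given $e\in\cP$ we associate the potential $h$ and the commutator $X$:
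\begin{equation}\label{eq:h}
 h:=\sR\sS e=\varrho^{-1}\Gamma e\ge0,\qquad X:=[G,h].
\end{equation}
Then $(\sL+\mu)h=\sS e$. By \eqref{eq:form},
\begin{equation}\label{eq:energy}
 \Gamma(e)=\|eGe\|_2^2+(h,\sS e),\qquad (h,\sS e)=\tfrac12\|X\|_2^2+\mu(h,h).
\end{equation}

\begin{lemma}[Block bounds]\label{lem:block}
For all $e\in\cP$ and $a,b\in\Lambda$,
\begin{gather}
 \|eGe\|_2^2\le\Gamma_*,\qquad \|X\|_2^2\le2\Gamma_*,\qquad
 \|Ge\|_4^2=\|eG\|_4^2=\|GeG^*\|_2=\|G^*eG\|_2\le\frac{\sqrt{\Gamma_*}}{\eta_t},
 \label{eq:HS}\\
 \|P_aGP_b\|\le K\sqrt\beta,\qquad \|eGe\|\le K\sqrt\beta,\qquad
 \|Ge\|^2=\|eG\|^2\le\frac{K\sqrt\beta}{\eta_t}. \label{eq:op}
\end{gather}
If $\|\cD\|\le\frac12\im m$, then in addition $r_a\asymp\varrho_{aa}\asymp\eta_t^{-1}$
and $\|h\|\lesssim\eta_t\Gamma_*$. In that case there are also finitely many
$\phi_k\in\R^\Lambda$ such that, as quadratic forms,
\begin{equation}\label{eq:split}
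 \sR\le C\eta_t+\sum_k\phi_k\phi_k^\top,\qquad\text{with}\qquad
 \max_a\sum_k\phi_k(a)^2\lesssim\eta_t^2\,\Gamma_* .
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{eq:energy}. They give
$\|eGe\|^2\le K\Gamma_*=K^2\beta$. Choosing $e=\mathbf1_{\{a,b\}}$ then bounds
$\|P_aGP_b\|$. The remaining bounds in \eqref{eq:HS} and \eqref{eq:op} follow from
$eGG^*e=eG^*Ge=\eta_t^{-1}\im(eGe)$.

Now let $\|\cD\|\le\frac12\im m$. The sizes of $r$ and $\varrho$ are given by
\eqref{eq:r} and \eqref{eq:mu}. The bound on $h$ then follows from \eqref{eq:h}. Since
$\sL\ge0$, we have $\sS\le\varrho$ as forms. So \eqref{eq:RGamma} yields
\[
 \sR\le2\varrho^{-1}+\varrho^{-1}\sS\sR\sS\varrho^{-1}.
\]
The last matrix is positive semidefinite, so it can be written as
$\sum_k\phi_k\phi_k^\top$. Its $a$-th diagonal entry is at most
$\varrho_{aa}^{-2}\Gamma_{aa}\lesssim\eta_t^2\Gamma_*$.
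\end{proof}

\begin{lemma}[Initial bounds]\label{lem:init}
At $t=0$, we have $\|G_0\|\le2$, $\|\cD\|\le2\fh$ and $\Gamma_*\lesssim\gamma$.
\end{lemma}

\begin{proof}
Recall that $G_0=(H_0+m^{-1})^{-1}$, where $|m|=1$ and $\|H_0\|\le\fh\le1/2$. Hence
$G_0$ and $G_0^{-1}$ have norm at most $2$, and $\|G_0-m\|=\|G_0H_0\|\le2\fh$. For
$f\in\R^\Lambda$ we have $[H_0,f]=-G_0^{-1}[G_0,f]G_0^{-1}$. By \eqref{eq:form} and
\eqref{eq:J},
\[
 (f,\sL f)\ge\frac1{32}\|[H_0,f]\|_2^2
 =\frac{t_0}{32}\sum_{a,b}\|P_aJP_b\|_2^2(f_a-f_b)^2\gtrsim\lambda^2(f,-\Delta f).
\]
Since $\mu_0=1-t_0\asymp\eta$, it follows that $\sR\le C(\eta-\lambda^2\Delta)^{-1}$ as
forms. In particular $\sR_{aa}\lesssim\gamma$ for all $a$, and so
$\sR_{ab}\lesssim\gamma$ for all $a,b$. Finally $\varrho_{aa}\le\|G_0\|^2+1\le5$, and
\eqref{eq:RGamma} gives $\Gamma(e)\le(\varrho e,\sR\varrho e)\lesssim\gamma$.
\end{proof}

\section{Proof of main results}\label{sec:proof}

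Theorem \ref{thm:res} rests on three estimates. The first says that small two-loops
force the block traces to be close to $m$.

\begin{proposition}[Weak averaged law]\label{prop:aver}
With high probability, the following holds for all $t\in[0,t_0]$ simultaneously. If
$\|\cD\|\le\frac12\im m$ and $W^\e(K^{-1}+\beta)\le1$, then
\[
 \|\cD\|\lesssim\fh+W^\e(K^{-1}+\beta).
\]
\end{proposition}

The second is the closed inequality that replaces the loop hierarchy.

\begin{proposition}[Evolution of $\Gamma$]\label{prop:Gamma}
For each $e\in\cP$ there is a continuous local martingale $\cM_e$, starting at zero,
such that whenever $\|\cD\|\le\frac12\im m$ and $\beta\le1$,
\[
 \dd\Gamma(e)\le\Big(\mu+C\,\frac{\|\cD\|+\beta}{\eta_t}\Big)\Gamma_*\,\dd t+\dd\cM_e,
 \qquad \dd[\cM_e]\lesssim\frac{\sqrt\beta}{\eta_t}\,\Gamma_*^2\,\dd t .
\]
\end{proposition}

The third passes from blocks to individual vectors.

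\begin{lemma}[Evolution of $\im G$]\label{lem:iso}
Let $v$ be a deterministic unit vector and let $y_t:=v^*(\im G_t)v>0$. There is a
continuous local martingale $\cM'$, starting at zero, such that
\[
 \dd\log y_t\le\frac{\|\cD\|}{\eta_t}\,\dd t+\dd\cM',\qquad
 \dd[\cM']\le\frac{4\sqrt\beta}{\eta_t}\,\dd t .
\]
\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{thm:res}]
Define the stopping time
\[
 t_1:=t_0\wedge\inf\big\{t:\ \Gamma_*\ge W^\e\gamma\ \text{ or }\
 \|\cD\|\ge\tfrac12\im m\big\}.
\]
By Lemma \ref{lem:init}, $t_1>0$ if $\fh$ is small and $L$ is large. On $[0,t_1]$ we
have $\beta\le W^{\e-\sigma}\le W^{-9\sigma/10}$.

\medskip
\noindent\textbf{Step 1} (Block traces). On $[0,t_1]$ we have
$W^\e(K^{-1}+\beta)\le2W^{-4\sigma/5}$, which is less than $\fh$ for large $L$. By
Proposition \ref{prop:aver}, with high probability,
\begin{equation}\label{eq:Dsmall}
 \|\cD\|+\beta\le C\fh\qquad\text{on }[0,t_1].
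\end{equation}

\noindent\textbf{Step 2} (Martingales). By \eqref{eq:scales}, the quadratic variations
satisfy
\[
 [\cM_e]_{t_1}\lesssim W^{-9\sigma/20+2\e}\gamma^2\log N\le W^{-\sigma/4}\gamma^2\log N,
 \qquad [\cM']_{t_1}\lesssim W^{-\sigma/4}\log N .
\]
A continuous local martingale that starts at zero and has quadratic variation at most
$q$ leaves $[-x,x]$ with probability at most $2\exp(-x^2/2q)$. Since $|\cP|\le N^2$,
with high probability $\max_e|\cM_e|\le\gamma$ and $|\cM'|\le1$ on $[0,t_1]$.

\medskip
\noindent\textbf{Step 3} (Gronwall). On these events, integrate Proposition
\ref{prop:Gamma}, use Lemma \ref{lem:init}, and take the maximum over $e$. For
$t\le t_1$ we obtain
\[
 \Gamma_*(t)\le C\gamma+\int_0^t\Big(\mu_s+\frac{C\fh}{\eta_s}\Big)\Gamma_*(s)\,\dd s .
\]
By \eqref{eq:scales} and \eqref{eq:mu}, Gronwall's inequality gives
$\Gamma_*\le CN^{C\fh}\gamma$ on $[0,t_1]$. Likewise, Lemma \ref{lem:iso} and $y_0\le2$
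give $y_t\le CN^{C\fh}$ on $[0,t_1]$. Because $N\le W^{d/\delta}$, we can fix $\fh$ so
small that $N^{C\fh}\le W^{\e/2}$ and that the right side of \eqref{eq:Dsmall} is at
most $\frac14\im m$. For large $L$, neither threshold in the definition of $t_1$ is then
reached. By continuity, $t_1=t_0$.

At time $t_0$ we thus have $y_{t_0}\le W^\e$, and \eqref{eq:HS} gives
$\|P_aGP_b\|_2^2\le\Gamma_*\le W^\e\gamma$. Since $G(z)$ has the law of
$\sqrt{t_0}\,G_{t_0}$ and $t_0<1$, this proves \eqref{eq:res}.
\end{proof}

\section{Resolvent trace estimates}\label{sec:aver}

This section proves Proposition \ref{prop:aver}. As in \cite{HKR}, we first bound the
error in the self-consistent equation and then use stability. The error is a Gaussian
divergence, so the following classical result applies.

\begin{theorem}[Meyer's inequality; see {\cite[Section 1.5]{Nua}}]\label{thm:Meyer}
Let $\xi$ be a standard Gaussian vector in $\R^q$. Let $U:\R^q\to\C^q$ be smooth and
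bounded with bounded derivative, and put
$\nabla^*U:=\sum_\alpha(\xi_\alpha U_\alpha-\partial_\alpha U_\alpha)$. For each
$p\in(1,\infty)$ there is a constant $C_p$, independent of $q$, such that
\[
 \mathbb E|\nabla^*U|^p\le C_p\,\mathbb E\big(|U|^p+\|\nabla U\|_{\HS}^p\big),
\]
where $|U|$ is the Euclidean norm and $\nabla U=(\partial_{\alpha'}U_\alpha)$.
\end{theorem}

\begin{lemma}\label{lem:Z}
Fix $t\in[0,t_0]$ and a deterministic matrix $B=P_aBP_b$ with $\|B\|\le1$. With
$e=\mathbf1_{\{a,b\}}$, put
\[
 Z(B):=\av{BV_tG}+tg_b\av{BG},\qquad \Phi:=K^{-1}+K^{-2}\|eGe\|_{\HS}^2 .
\]
For each $p>1$, the moment $\mathbb E|Z(B)/\Phi|^p$ is bounded by a constant depending
only on $p$.
\end{lemma}

\begin{proof}
Condition on all blocks of $V_t$ except the $b$-th. Write that block as
$\sqrt{t/K}\sum_\alpha\xi_\alpha F_\alpha$. Here $\xi$ is a standard Gaussian vector,
and $(F_\alpha)$ is a Hilbert--Schmidt orthonormal basis of the Hermitian matrices
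supported in the block. For every matrix $A$,
\[
 \sum_\alpha|\Tr F_\alpha A|^2=\|P_bAP_b\|_{\HS}^2,\qquad
 \sum_\alpha F_\alpha AF_\alpha=\Tr(P_bA)\,P_b .
\]
Let $U_\alpha:=\sqrt{t/K}\,\av{F_\alpha GB}$. Since
$\partial_\alpha G=-\sqrt{t/K}\,GF_\alpha G$, the second identity shows that
$Z(B)=\nabla^*U$. The two identities and $\|eGe\|_{\HS}\le K\sqrt\Phi$ also give
\begin{gather*}
 |U|^2\le K^{-3}\|P_bGB\|_{\HS}^2\le\Phi/K,\qquad
 \|\nabla U\|_{\HS}^2\le K^{-4}\|P_bGP_b\|_{\HS}^2\|P_bGB\|_{\HS}^2\le\Phi^2,\\
 |\nabla\Phi|\le2K^{-5/2}\|P_bGeG^*eGP_b\|_{\HS}\le2K^{1/2}\Phi^{3/2}.
\end{gather*}
Hence $|U||\nabla\Phi|\le2\Phi^2$. As $\Phi\ge K^{-1}$, we get $|U/\Phi|\le1$ and
$\|\nabla(U/\Phi)\|_{\HS}\le3$. Finally,
\[
 \big|Z(B)/\Phi-\nabla^*(U/\Phi)\big|\le|U||\nabla\Phi|/\Phi^2\le2 .
\]
Theorem \ref{thm:Meyer}, applied to $U/\Phi$, finishes the proof.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:aver}]
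Since $V_tG=1+(z_t-H_0)G$ and $z_t+tg_b=-m^{-1}+t\cD_b$,
\begin{equation}\label{eq:Z}
 Z(B)=\av B+\big(-m^{-1}+t\cD_b\big)\av{BG}-\av{BH_0G}.
\end{equation}
For $0\le k\le k_0:=\lceil\log N\rceil$, let $\cB_k$ be the set of matrices
\[
 \fh^{-k}P_{a_0}H_0P_{a_1}H_0\cdots H_0P_{a_k}
\]
in which consecutive indices are equal or adjacent. These matrices have norm at most
one, and there are at most $N^C$ of them in total.

By \eqref{eq:HS}, $\Phi\le K^{-1}+\beta$. We claim that, with high probability,
\begin{equation}\label{eq:Zbound}
 |Z(B)|\le W^\e(K^{-1}+\beta)\qquad\text{for all }t\in[0,t_0]\text{ and }
 B\in\textstyle\bigcup_{k\le k_0}\cB_k .
\end{equation}
Indeed, Lemma \ref{lem:Z} and Markov's inequality give $|Z(B)|\le W^{\e/2}\Phi$ for all
these $B$ on a time grid of mesh $N^{-20}$. With high probability, $V_t$ moves by at
most $N^{-8}$ in norm between consecutive grid points. As $\|G\|\lesssim N$, both
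\eqref{eq:Z} and $\Phi$ then move by $\mathrm O(N^{-5})$. This is negligible compared
with $\Phi\ge N^{-1}$, and the claim follows.

Assume \eqref{eq:Zbound}, and fix a time at which the hypotheses of the proposition
hold. Then $|Z(B)|\le1$, $|\av B|\le1$ and $|-m^{-1}+t\cD_b|\ge1/2$. Let
$\theta_k:=\max_{B\in\cB_k}|\av{BG}|$. For $B\in\cB_k$, the matrix $\fh^{-1}BH_0$ is a
sum of at most $2d+1$ elements of $\cB_{k+1}$. So \eqref{eq:Z} implies
\[
 \theta_k\le4+2(2d+1)\fh\,\theta_{k+1}\le4+\tfrac13\theta_{k+1}\qquad(k<k_0).
\]
Since $\theta_{k_0}\le\|G\|\lesssim N$, iteration gives $\theta_1\lesssim1$. Now take
$B=P_a$ in \eqref{eq:Z}, for which $\av B=1$ and $\av{BG}=m+\cD_a$. We obtain
\[
 |\cD_a|\,\big|tm-m^{-1}+t\cD_a\big|\le|Z(P_a)|+(2d+1)\fh\,\theta_1 .
\]
The imaginary part of $tm-m^{-1}+t\cD_a$ is at least
$(1+t)\im m-|\cD_a|\ge\frac12\im m$. The proposition follows from \eqref{eq:Zbound}.
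\end{proof}

\section{Analysis of the two-loop dynamics}\label{sec:dyn}

It remains to prove Proposition \ref{prop:Gamma} and Lemma \ref{lem:iso}. In the first
four subsections we fix $e\in\cP$ and take $h$ and $X$ as in \eqref{eq:h}. All
inequalities there are stated at times when $\|\cD\|\le\frac12\im m$ and $\beta\le1$, so
that Lemma \ref{lem:block} applies in full.

\subsection{Dynamics of $\Gamma$}

For a block diagonal matrix $A$, put
$\sT[A]_{ab}:=2\re\av{P_aGAGP_bG^*}$. By \eqref{eq:Ito} and \eqref{eq:dG},
\begin{equation}\label{eq:dT}
 \dd\sT=\sT^2\,\dd t+\sT[\cD\,\dd t-\dd V].
\end{equation}
The matrices $\sS$ and $\sL$ are linear functions of $\sT$. Let $\sS[A]$ and $\sL[A]$ be
the same functions of $\sT[A]$. Since $A$ commutes with $h$, we have
$[GAG,h]=GAX+XAG$. Together with the first formula in \eqref{eq:form}, this gives, for
every $\phi\in\R^\Lambda$,
\begin{equation}\label{eq:var}
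\begin{aligned}
 (\phi,\sS[A]e)&=\re\big\langle A\,(G\phi G^*eG+GeG^*\phi G)\big\rangle,\\
 (\phi,\sL[A]h)&=\re\big\langle[GAG,h]\,[G,\phi]^*\big\rangle
 =\re\big\langle A\,(X[G,\phi]^*G+G[G,\phi]^*X)\big\rangle .
\end{aligned}
\end{equation}

Write $\Gamma(e)=(e,\sS e)+(x,\sQ^{-1}x)$ with $x=\sS e$ and $\sQ=\sL+\mu$, so that
$h=\sQ^{-1}x$. For small increments $x'$ and symmetric $\sQ'$, put $w=x'-\sQ'h$. Then
$x+x'=(\sQ+\sQ')h+w$, and therefore
\[
 \big(x+x',(\sQ+\sQ')^{-1}(x+x')\big)
 =(x,\sQ^{-1}x)+2(h,x')-(h,\sQ'h)+\big(w,(\sQ+\sQ')^{-1}w\big).
\]
It\^o's formula thus takes the form
\begin{equation}\label{eq:ItoGamma}
 \dd\Gamma(e)=(e,\dd\sS\,e)+2(h,\dd\sS\,e)-(h,\dd\sL\,h)-\dot\mu\,(h,h)\,\dd t
 +(\dd\zeta,\sR\,\dd\zeta),
\end{equation}
where $\dd\zeta:=\sL[\dd V]h-\sS[\dd V]e$.

We insert \eqref{eq:dT} into \eqref{eq:ItoGamma}. The term $\sT^2\dd t$ contributes
$\sS':=\frac12(\sT^2+(\sT^\top)^2)$ to the drift of $\sS$. By \eqref{eq:r},
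$\sS'\mathbf1=\sS r$, so it contributes $\diag(\sS r)-\sS'$ to the drift of $\sL$. The
other term in \eqref{eq:dT} is evaluated by \eqref{eq:var}. The result is
\begin{equation}\label{eq:dGamma}
 \dd\Gamma(e)=I\,\dd t+\re\av{\cD Y}\,\dd t-\re\av{Y\,\dd V}+(\dd\zeta,\sR\,\dd\zeta),
\end{equation}
where, with $f:=e+h$,
\begin{align*}
 I&:=(\sT^\top f,\sT f)-(h^2,\sS r)-\dot\mu\,(h,h),\\
 Y&:=2GeG^*eG+2GhG^*eG+2GeG^*hG-XX^*G-GX^*X .
\end{align*}
We set $\dd\cM_e:=-\re\av{Y\,\dd V}$ and bound the terms of \eqref{eq:dGamma} in turn.

\subsection{Step 1: The main drift}

Two real vectors satisfy $(x,x')\le\frac14(x+x',x+x')$. Hence
$(\sT^\top f,\sT f)\le(\sS f,\sS f)$. Moreover, $\sS f=\varrho h$, because
$\sS e=(\varrho-\sS)h$. Let $\tilde r:=r-(1-t)^{-1}\mathbf1$. Then
$r^2-\sS r=\sL r=\sL\tilde r$, and \eqref{eq:mu} gives
\[
 I\le\sum_ah_a^2\Big((r_a+\mu)^2-(\sS r)_a-\frac{2\mu}{1-t}\Big)
 =\big((\sL+2\mu)h^2,\tilde r\big)+\mu^2(h,h).
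\]
Use $h_a^2-h_b^2=2h_a(h_a-h_b)-(h_a-h_b)^2$ and $(\sL+\mu)h=\sS e$ to write
\[
 \big((\sL+2\mu)h^2\big)_a=2h_a(\sS e)_a-\sum_b\sS_{ab}(h_a-h_b)^2 .
\]
The vectors $h$ and $\sS e$ are nonnegative. So the sum over $a$ of the absolute values
is at most $2(h,\sS e)+2(h,\sL h)\le4\Gamma_*$, by \eqref{eq:energy}. The same identity
gives $\mu(h,h)\le\Gamma_*$, and \eqref{eq:r} gives
$\|\tilde r\|\le\|\cD\|/\eta_t$. We conclude that
\begin{equation}\label{eq:step1}
 I\le\Big(\mu+\frac{4\|\cD\|}{\eta_t}\Big)\Gamma_* .
\end{equation}

\subsection{Step 2: The trace error and the martingale}

We claim that
\begin{equation}\label{eq:Y}
 \|Y\|_1\lesssim\frac{\Gamma_*}{\eta_t},\qquad
 \max_c\|P_cYP_c\|\lesssim K^2\sqrt\beta\,\Gamma_* .
\end{equation}
The third and fourth terms of $Y$ are mirror images of the second and fifth, and they
are treated in the same way. For the other three, H\"older's inequality, Lemma
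\ref{lem:block} and $\|G\|\le\eta_t^{-1}$ give
\begin{align*}
 \|GeG^*eG\|_1&\le\|Ge\|_4\|eG^*e\|_2\|eG\|_4\le\Gamma_*/\eta_t,\\
 \|GhG^*eG\|_1&\le\|G\|\|h\|\av{G^*eG}=\|G\|\|h\|\,(e,r)\lesssim\Gamma_*/\eta_t,\\
 \|GX^*X\|_1&\le\|G\|\|X\|_2^2\le2\Gamma_*/\eta_t .
\end{align*}
Next, note that $\|X\|\le2\|h\|/\eta_t$ and $XP_c=(h_c-h)GP_c$. By \eqref{eq:op} and
$\Gamma_*=K\beta$,
\begin{align*}
 \|P_cGeG^*eGP_c\|&\le\|P_cGe\|\|eG^*e\|\|eGP_c\|\lesssim(K\sqrt\beta)^3
   =K^2\sqrt\beta\,\Gamma_*,\\
 \|P_cGhG^*eGP_c\|&\le\|P_cG\|\|h\|\|G^*e\|\|eGP_c\|\lesssim K^2\beta\,\Gamma_*,\\
 \|P_cGX^*XP_c\|&\le4\eta_t^{-1}\|h\|^2\|P_cG\|\|GP_c\|\lesssim K^2\beta^{3/2}\Gamma_* .
\end{align*}
Since $\beta\le1$, this proves \eqref{eq:Y}.

The first bound in \eqref{eq:Y} yields
\begin{equation}\label{eq:step2}
 |\av{\cD Y}|\lesssim\frac{\|\cD\|}{\eta_t}\,\Gamma_* .
\end{equation}
For the martingale, use \eqref{eq:Ito}, the inequality $\|A\|_2^2\le\|A\|\|A\|_1$, and
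the pinching inequality $\sum_c\|P_cYP_c\|_1\le\|Y\|_1$. They give
\begin{equation}\label{eq:QV}
 \dd[\cM_e]\le K^{-2}\max_c\|P_cYP_c\|\,\|Y\|_1\,\dd t
 \lesssim\frac{\sqrt\beta}{\eta_t}\,\Gamma_*^2\,\dd t .
\end{equation}

\subsection{Step 3: The It\^o correction}

By \eqref{eq:var} and $[G,\phi]^*=\phi G^*-G^*\phi$, we have
$(\phi,\dd\zeta)=-\re\av{Y_\phi\,\dd V}$, where
\[
 Y_\phi=G\phi\,(G^*eG-G^*X)+(\im G)\,\phi\,\frac X{\eta_t}
 +(GeG^*+XG^*)\,\phi G-\frac X{\eta_t}\,\phi\,(\im G).
\]
Up to taking adjoints, each of the four terms has the form $A\phi B$, with
$A\in\{G,G^*,\im G\}$ and with $B$ independent of $\phi$. By Lemma \ref{lem:block},
\[
 \|P_cAP_b\|^2\le K^2\beta,\qquad \|P_cA\|^2\le\frac{K\sqrt\beta}{\eta_t},\qquad
 \|B\|_2^2\lesssim\frac{\Gamma_*}{\eta_t^2}.
\]
By \eqref{eq:split} and \eqref{eq:Ito}, $(\dd\zeta,\sR\,\dd\zeta)/\dd t$ is bounded by a
constant times the sum, over these four terms, of
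\[
 \frac{\eta_t}{K^2}\sum_{b,c}\|P_cAP_bBP_c\|_2^2
 +\frac1{K^2}\sum_{k,c}\|P_cA\phi_kBP_c\|_2^2 .
\]
The first part is at most $\eta_t\beta\|B\|_2^2\lesssim\beta\Gamma_*/\eta_t$. The second
is at most
\[
 \frac{\sqrt\beta}{K\eta_t}\sum_k\|\phi_kB\|_2^2
 \le\frac{\sqrt\beta}{K\eta_t}\,\|B\|_2^2\,\max_a\sum_k\phi_k(a)^2
 \lesssim\frac{\beta^{3/2}}{\eta_t}\,\Gamma_* .
\]
Therefore
\begin{equation}\label{eq:step3}
 (\dd\zeta,\sR\,\dd\zeta)\lesssim\frac\beta{\eta_t}\,\Gamma_*\,\dd t .
\end{equation}

\begin{proof}[\bf Proof of Proposition \ref{prop:Gamma}]
Insert \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3} into \eqref{eq:dGamma}.
The bound on the quadratic variation is \eqref{eq:QV}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:iso}}

By Ward's identity, $\|Gv\|^2=\|G^*v\|^2=y_t/\eta_t$. So by \eqref{eq:dG}, the drift of
$y_t$ is at most $|v^*G\cD Gv|\le\|\cD\|y_t/\eta_t$. Since
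\[
 \im(G\,\dd V\,G)=(\im G)\,\dd V\,G+G^*\,\dd V\,(\im G),
\]
the martingale part of $\dd y_t$ is $-2\re v^*(\im G)\,\dd V\,Gv$. By \eqref{eq:Ito}, its
quadratic variation has density at most
\[
 \frac4K\sum_c\|P_c(\im G)v\|^2\|P_cGv\|^2 .
\]
Because $\im G\ge0$, \eqref{eq:op} gives
$\|P_c(\im G)v\|^2\le\|P_c(\im G)P_c\|\,y_t\le K\sqrt\beta\,y_t$. The density is
therefore at most $4\sqrt\beta\,y_t^2/\eta_t$. Apply It\^o's formula to $\log y_t$ and
drop the second-order term, which is nonpositive. This proves the lemma, and completes
the proof of Theorems \ref{thm:res} and \ref{thm:main}. \qed

\end{document}
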